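\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbZ}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Unitary cocycles and free actions on products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of \"Unl\"u and
Yal\c{c}\i n that a $p$-group of rank two has a free smooth action on a
product of two spheres. The action is written down near the singular
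set of a linear sphere and then extended over the free part using a
commutator identity and a partition of unity. Together with general
position, the same construction gives their theorems on elementary
abelian isotropy and on (almost) extraspecial $p$-groups.
\end{abstract}

\maketitle

\section{Introduction}

The finite groups which admit a free smooth action on some sphere were
determined by Smith \cite{smith}, Milnor \cite{milnor}, and
Madsen--Thomas--Wall \cite{mtw}. They are the groups containing neither
$\bbZ/p\times\bbZ/p$ for a prime $p$ nor a dihedral group of order $2p$
for an odd prime $p$. For two spheres, the basic restriction is
Heller's theorem \cite{heller}: there is no free action of
$(\bbZ/p)^3$ on $\bbS^m\times\bbS^n$, for any prime $p$ and any $m$ and
$n$. In other words, a group acting freely on such a product satisfies
$\rk(G)\leq 2$, where $\rk(G)$ is the largest $r$ for which $G$ contains
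some $(\bbZ/p)^r$.

For $p$-groups, the converse was established in stages. Adem and Smith
\cite{as} proved it up to homotopy, by building an equivariant
spherical fibration over a representation sphere. Smooth actions were
found by Adem--Davis--\"Unl\"u \cite{adu} for $p\geq5$, by \"Unl\"u
\cite{unlu} for odd $p$, and by \"Unl\"u and Yal\c{c}\i n \cite{uy} for
all primes. Our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Thm.~1.1]{uy}}]\label{thm:main}
Let $G$ be a finite $p$-group. There is a free smooth action of $G$ on
some $\bbS^m\times\bbS^n$ exactly when $\rk(G)\leq2$.
\end{theorem}

Necessity is Heller's theorem, which we quote, as is done in \cite{uy}.
The content of Theorem~\ref{thm:main} is the existence of the actions.
The proof in \cite{uy} starts from a linear sphere with rank one
isotropy and constructs a $G$-vector bundle over it by the method of
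L\"uck and Oliver \cite{lo}. That method uses equivariant classifying
spaces and obstructions in Bredon cohomology. It also requires an
auxiliary finite group, which is produced in \cite{uy} from a fusion
system and a biset. Later, Yal\c{c}\i n \cite[Thm.~4.2]{yalcin} avoided
the fusion systems by extending the L\"uck--Oliver theorem to diagrams
of finite groups, using a homotopy colimit and a further spectral
sequence. Both proofs yield a topological bundle, which then has to be
smoothed and smoothly trivialized.

We use the same linear sphere, but work throughout with smooth actions
on a product bundle, that is, with unitary cocycles. Two observations
suffice.
\begin{enumerate}
\item When the isotropy has rank one, the fixed sets of the subgroups
of prime order are disjoint. Near these sets, a locally constant
cocycle gives a free action.
\item After a change of trivialization, the sum of $|G|$ copies of any
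cocycle consists of commutators with constant matrices. The unitary
group is connected, so these commutators can be deformed to the
identity. This lets us continue the cocycle across any open set whose
translates are disjoint.
\end{enumerate}
The only topological facts needed for the existence part of
Theorem~\ref{thm:main} are the connectedness of $U(n)$ and the
existence of partitions of unity. The argument is the same for all
primes and does not use the classification of rank one $p$-groups.

Several ingredients come from earlier work. The strategy of building a
sphere bundle over a linear sphere is that of \cite{as, unlu, uy}, and
removing obstructions by Whitney sums is the idea of \cite{lo}. The
representations in (1) are, up to multiples, those of
\cite[Ex.~6.6]{uy} and \cite[Thm.~4.2]{yalcin}, where the uniqueness of
the subgroup of order $p$ is also the key point. The identity in (2) is
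a matrix form of the usual proof that $|G|$ annihilates $H^1(G;-)$. Our
contribution is to use it as an explicit extension procedure, in place
of the obstruction theory.

Adding a general position argument, we also obtain the second main
theorem of \cite{uy}, in a stronger form.

\begin{theorem}\label{thm:primepower}
Let $M$ be a smooth $G$-manifold, with $G$ finite, and let $k\geq0$.
Suppose that each isotropy subgroup has order $p^j$ with $j\leq k$,
where the prime $p$ may depend on the subgroup. Then some product
$M\times\bbS^{n_1}\times\dots\times\bbS^{n_k}$, with all $n_i\geq1$,
carries a free smooth $G$-action.
\end{theorem}

Theorem 1.2 of \cite{uy} is the case where the isotropy subgroups are
elementary abelian of rank at most $k$. (A different generalization,
to abelian isotropy, is given in \cite{uy2}; we do not reprove it.) As
in \cite{uy}, there is the following consequence.

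\begin{corollary}[{\cite[Cor.~1.3]{uy}}]\label{cor:extraspecial}
Every (almost) extraspecial $p$-group $G$ has a free smooth action on a
product of $\rk(G)$ spheres.
\end{corollary}

Section~\ref{sec:cocycles} fixes the terminology for cocycles. The
commutator identity and the resulting extension theorem are proved in
Section~\ref{sec:extension}. In Section~\ref{sec:actions} we deduce
Theorem~\ref{thm:main}, and then turn to Theorem~\ref{thm:primepower}
and its corollary.

\section{Cocycles and equivariant bundles}\label{sec:cocycles}

Throughout, $G$ is a finite group and $\bbC G$ is its left regular
representation, with the elements of $G$ as an orthonormal basis.
Manifolds and actions are smooth. A manifold is second countable and
has no boundary, but it need not be compact, and its components may
have different (bounded) dimensions. All the actions that we construct
on products with $M$ cover the given action on $M$, so the results for
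manifolds with boundary follow by passing to the double.

\begin{definition}
A \emph{cocycle of degree $n\geq 1$} on a $G$-manifold $M$ is a family
$c$ of smooth maps $c_g\colon M\to U(n)$, $g\in G$, such that
\[
c_{gh}(x)=c_g(hx)\,c_h(x)\qquad(g,h\in G,\ x\in M).
\]
Its \emph{isotropy representation} at $x$ is the homomorphism
$c^x\colon G_x\to U(n)$ given by $g\mapsto c_g(x)$.
\end{definition}

The cocycle identity says precisely that
\[
g\cdot(x,v)=(gx,\,c_g(x)v)
\]
is an action on $M\times\bbC^n$. It restricts to a smooth action on
$M\times\bbS^{2n-1}$, with the standard product smooth structure, and
the isotropy subgroup of $(x,v)$ is the stabilizer of $v$ in the
representation $c^x$. Conversely, a smooth Hermitian $G$-vector bundle
with a smooth orthonormal frame, not necessarily invariant, determines
a cocycle.

We write $c^{\oplus N}$ for the block sum of $N$ copies of $c$. If
$D\colon M\to U(n)$ is any smooth map, then
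\[
c'_g(x)=D(gx)\,c_g(x)\,D(x)^{-1}
\]
is again a cocycle, and we call it \emph{equivalent} to $c$. Equivalent
cocycles define isomorphic $G$-vector bundles. In particular, they have
isomorphic isotropy representations. Two cocycles are \emph{equivalent
near} an invariant set $A$ if their restrictions to some invariant open
neighborhood of $A$ are equivalent.

\section{Extension of cocycles}\label{sec:extension}

In this section we show that a multiple of any cocycle extends over the
part of a manifold where the action is free. Put $q=|G|$. The following
computation is the main point of the paper.

\begin{lemma}\label{lem:commutator}
Let $c$ be a cocycle of degree $n$ on a $G$-manifold $U$. Then
$c^{\oplus q}$ is equivalent to a cocycle $c'$ for which every map
$c'_g\colon U\to U(qn)$ is smoothly homotopic to the constant map $I$.
\end{lemma}

\begin{proof}
Write the vectors of $\bbC^{qn}$ as $v=(v_h)_{h\in G}$ with
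$v_h\in\bbC^n$, and define unitary operators $D(x)$ and $T_g$ by
\[
(D(x)v)_h=c_h(x)v_h,\qquad (T_gv)_h=v_{hg}.
\]
The operator $D(gx)\,c_g(x)^{\oplus q}$ is block diagonal, and its
$h$-th block is $c_h(gx)c_g(x)=c_{hg}(x)$. It is therefore equal to
$T_gD(x)T_g^{-1}$. Hence
\[
c'_g(x):=D(gx)\,c_g(x)^{\oplus q}\,D(x)^{-1}
=T_g\,D(x)\,T_g^{-1}\,D(x)^{-1}.
\]
Choose a smooth path $T_g(t)$ in $U(qn)$ with $T_g(0)=I$ and
$T_g(1)=T_g$. Then
\[
\Lambda_g(x,t)=T_g(t)\,D(x)\,T_g(t)^{-1}\,D(x)^{-1}
\]
satisfies $\Lambda_g(x,0)=I$ and $\Lambda_g(x,1)=c'_g(x)$.
\end{proof}

Call an open subset $B$ of a $G$-manifold \emph{small} if the
translates $gB$, $g\in G$, are pairwise disjoint. Their union is
denoted by $GB$.

\begin{lemma}\label{lem:gluing}
Suppose that $M=U\cup GB$, where $U$ is open and invariant and $B$ is
small. For every cocycle $c$ on $U$ there is a cocycle on $M$ which is
equivalent to $c^{\oplus q}$ near $M\setminus GB$.
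\end{lemma}

\begin{proof}
Take $c'$ and $\Lambda_g$ from Lemma~\ref{lem:commutator}. By averaging
a partition of unity, we get an invariant smooth function
$t\colon M\to[0,1]$ with $\supp t\subseteq U$ and
$\supp(1-t)\subseteq GB$. For $g\in G$ and $x\in B$, set
\[
a_g(x)=\begin{cases}
\Lambda_g(x,t(x))&\text{if }x\in U,\\
I&\text{if }x\notin U.
\end{cases}
\]
The map $a_g$ is smooth, since it equals $I$ off $\supp t$. Each point
of $GB$ is uniquely of the form $hx$ with $h\in G$ and $x\in B$, so we
can define
\[
e_g(hx)=a_{gh}(x)\,a_h(x)^{-1}.
\]
This is a cocycle on $GB$, because the middle factors cancel in
$e_g(g'hx)\,e_{g'}(hx)$.

Let $U'=M\setminus\supp(1-t)$. This is an invariant open neighborhood
of $M\setminus GB$, contained in $U$, on which $t=1$. If $x\in B$ and
$hx\in U'$, then $t(x)=1$, and so
\[
e_g(hx)=c'_{gh}(x)\,c'_h(x)^{-1}=c'_g(hx).
\]
Thus $c'|_{U'}$ and $e$ agree on the overlap of their domains, and
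together they form the required cocycle on $M$.
\end{proof}

\begin{theorem}\label{thm:extension}
Let $A$ be a closed invariant subset of a $G$-manifold $M$ such that
$G$ acts freely on $M\setminus A$. Let $c$ be a cocycle on an invariant
open neighborhood $U$ of $A$. Then, for some $N\geq1$, there is a
cocycle on $M$ which is equivalent to $c^{\oplus N}$ near $A$.
\end{theorem}

\begin{proof}
It is enough to find small sets $B_0,\dots,B_d\subseteq M\setminus A$
with
\[
M=U\cup GB_0\cup\dots\cup GB_d,
\]
for then we can apply Lemma~\ref{lem:gluing} to
$U\cup GB_0\cup\dots\cup GB_i$ for $i=0,\dots,d$ in turn, and take
$N=q^{d+1}$. Every point of $M\setminus A$ has a small neighborhood in
$M\setminus A$, so such sets exist when $M$ is compact. This is the
only case needed for Theorem~\ref{thm:main}.

In general, let $d=\dim M$ and triangulate the manifold
$(M\setminus A)/G$. In the barycentric subdivision, the open stars of
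the barycenters of the $i$-simplices are contractible and pairwise
disjoint. Choose one sheet of the covering
$M\setminus A\to(M\setminus A)/G$ over each of these stars, and let
$B_i$ be the union of the chosen sheets. Then $B_i$ is small, and
$GB_0,\dots,GB_d$ cover $M\setminus A$.
\end{proof}

\section{Free actions on products of spheres}\label{sec:actions}

We begin with the case of rank one isotropy. The next statement
contains \cite[Thm.~6.7]{uy} and \cite[Thm.~4.2]{yalcin}.

\begin{theorem}\label{thm:rankone}
Let $M$ be a $G$-manifold in which every isotropy subgroup contains at
most one subgroup of prime order. Then $M\times\bbS^m$ carries a free
smooth $G$-action for some $m\geq1$.
\end{theorem}

\begin{proof}
We may assume that $G\neq1$. Let $P$ range over the subgroups of $G$ of
prime order. By hypothesis the closed sets $M^P$ are pairwise disjoint,
and $G$ acts freely outside their union $A$. Choose pairwise disjoint
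open neighborhoods $O_P$ of the sets $M^P$, and put
$U_P=\bigcap_{g\in G}g^{-1}O_{gPg^{-1}}$. The $U_P$ are still pairwise
disjoint neighborhoods of the $M^P$, and now $gU_P=U_{gPg^{-1}}$.

Let $W_P$ be the orthogonal complement of $(\bbC G)^P$ in $\bbC G$.
Then $gW_P=W_{gPg^{-1}}$, and $P$ fixes no nonzero vector of $W_P$. The
dimension $|G|-|G|/|P|$ of $W_P$ depends only on $|P|$. If several
primes occur, replace each $W_P$ by a sum of copies of itself, the
number of copies depending only on $|P|$, so that all the $W_P$ have
the same dimension $n$. Choose linear isometries
$\varphi_P\colon\bbC^n\to W_P$. The formula
\[
c_g(x)=\varphi_{gPg^{-1}}^{-1}\circ g\circ\varphi_P\qquad(x\in U_P)
\]
defines a locally constant cocycle on $U=\bigcup_PU_P$. For $x\in M^P$,
the restriction of $c^x$ to $P$ is isomorphic to $W_P$.

By Theorem~\ref{thm:extension}, there is a cocycle on $M$ which is
equivalent to some $c^{\oplus N}$ near $A$. Consider the resulting
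action on $M\times\bbS^{2nN-1}$. If a point $(x,v)$ had nontrivial
isotropy, it would be fixed by some $P$. Then $x\in M^P$, and $v$ would
give a nonzero $P$-fixed vector in $W_P^{\oplus N}$, which is
impossible. So the action is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Heller's theorem, stated in the introduction. For the
converse, let $G$ be a nontrivial $p$-group with $\rk(G)\leq2$. Choose
a central element $z$ of order $p$, and let $M$ be the unit sphere of
the representation
\begin{equation}\label{eq:sphere}
V=\{v\in\bbC G\mid zv=e^{2\pi i/p}v\}.
\end{equation}
Since $z$ has no fixed points on $M$, every isotropy subgroup $H$
satisfies $H\cap\langle z\rangle=1$. If $H\neq1$, then the center of
$H$ contains a subgroup $P$ of order $p$. A second subgroup $Q\leq H$
of order $p$ would give
$\langle z\rangle\times P\times Q\cong(\bbZ/p)^3$ inside $G$, contrary
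to $\rk(G)\leq2$. Hence Theorem~\ref{thm:rankone} applies to the sphere
$M$.
\end{proof}

\begin{remark}
The dimensions can be read off from the proof. We have
$\dim M=2|G|/p-1$ and $n=(1-1/p)|G|$, and the covering by open stars
gives $N=|G|^{2|G|/p}$. The action is on $M\times\bbS^{2nN-1}$.
\end{remark}

We now turn to Theorem~\ref{thm:primepower}, which is not needed for
the results above. Here we also use some standard facts: Whitney's
embedding theorem, the homotopy invariance of smooth vector bundles,
the easy case of Sard's theorem (see \cite{hirsch}), and the fact that
the Stiefel manifold $U(a+r)/U(r)$ is $2r$-connected (see
\cite[\S4.2]{hatcher}). The first step is the well-known fact that a
flat bundle with finite holonomy has a trivial multiple. It follows at
once from the extension theorem.

\begin{lemma}\label{lem:flat}
Let a finite group $K$ act freely on a manifold $X$, and let $W$ be a
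unitary representation of $K$ of dimension $b\geq1$. There is an
integer $N_0\geq1$ such that, for every positive multiple $N$ of $N_0$,
there are linear isomorphisms $F(x)\colon\bbC^{Nb}\to W^{\oplus N}$
depending smoothly on $x\in X$ and satisfying $F(gx)=gF(x)$ for all
$g\in K$.
\end{lemma}

\begin{proof}
On $X\times(\bbR\setminus\{1/2\})$, take the cocycle which equals $I$
to the left of $1/2$ and is given by the matrices of $W$ to the right.
Theorem~\ref{thm:extension}, with $A=X\times\{0,1\}$, gives a
$K$-vector bundle on $X\times\bbR$ whose restrictions at $0$ and $1$
are isomorphic to $X\times\bbC^{N_0b}$ and $X\times W^{\oplus N_0}$ for
some $N_0$. Here $K$ acts trivially on $\bbC^{N_0b}$. As $K$ acts
freely, this bundle descends to $(X/K)\times\bbR$, so the two
restrictions are smoothly isomorphic as $K$-vector bundles. This proves
the claim for $N_0$, and block sums give it for the multiples of $N_0$.
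\end{proof}

The next proposition removes the isotropy subgroups of largest order.
The bundle will be the complement of a trivial subbundle of
$M\times(\bbC G)^{\oplus N}$. General results on embedding one
equivariant bundle in another can be found in \cite{bm}; we give a
direct argument for the case at hand.

\begin{proposition}\label{prop:largest}
Let $M$ be a $G$-manifold, and suppose that the largest order $m$ of an
isotropy subgroup is greater than $1$. Then there is a cocycle $c$ on
$M$ such that $c^x$ has no nonzero $G_x$-fixed vector whenever
$|G_x|=m$.
\end{proposition}

\begin{proof}
Put $b=|G|/m$ and $A=\{x\in M\mid |G_x|=m\}$. The orbits outside $A$
have at least $b+1$ points. If $H\leq G$ has order $m$, then every
point of $M^H$ has isotropy subgroup exactly $H$. So $A$ is the
disjoint union of the closed submanifolds $M^H$ with $|H|=m$, and
$N_G(H)/H$ acts freely on $M^H$.

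\smallskip\noindent\emph{Step 1: a frame over $A$.}
For one $H$ in each conjugacy class of subgroups of order $m$, apply
Lemma~\ref{lem:flat} to $K=N_G(H)/H$, $X=M^H$, and the $b$-dimensional
representation $W=(\bbC G)^H$. Use the same $N>\dim M$ in each case,
and extend the resulting maps to $A$ by the rule $F(gx)=gF(x)$. We
obtain a smooth equivariant family of injective linear maps
\[
F(x)\colon\bbC^{Nb}\longrightarrow R:=\bbC G\otimes\bbC^N\qquad(x\in A)
\]
whose image at $x$ is $R^{G_x}$.

\smallskip\noindent\emph{Step 2: extending the frame to $M$.}
Let $L=\Hom(\bbC^{Nb},\bbC^N)$. Equivariant maps $F$ with values in
$\Hom(\bbC^{Nb},R)$ correspond to arbitrary maps $f$ with values in $L$
through the formula
\begin{equation}\label{eq:frame}
F(x)=\sum_{g\in G}g\otimes f(g^{-1}x).
\end{equation}
Extend the map $f\colon A\to L$ given by Step 1 smoothly to $M$. Choose
a smooth function $\psi\colon M\to\bbR$ whose zero set is $A$, and
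embed $M$ in a Euclidean space. Let $Y$ be the finite dimensional real
vector space of $L$-valued polynomials of degree at most $b$ on that
space. Such polynomials take arbitrary values at any $b+1$ distinct
points. For $y\in Y$ put $f_y=f+\psi y$, and define $F_y$ from $f_y$ by
\eqref{eq:frame}. Then $F_y=F$ on $A$. We claim that for almost all
$y$, the map $F_y(x)$ is injective for every $x\in M$.

Fix $g_0,\dots,g_b\in G$, and let $O$ be the open set of those $x$ for
which the points $g_i^{-1}x$ are distinct. These points lie outside
$A$, so the map
\[
O\times Y\longrightarrow L^{b+1}=\Hom(\bbC^{Nb},\bbC^{N(b+1)}),\qquad
(x,y)\longmapsto\bigl(f_y(g_i^{-1}x)\bigr)_{i=0}^b,
\]
is affine and surjective in $y$ for each $x$. Hence it is a submersion.
For $j\geq1$, the matrices of rank $Nb-j$ form a submanifold of the
target of real codimension $2j(N+j)>\dim M$. Its preimage has dimension
less than $\dim Y$, and so projects to a set of measure zero in $Y$.
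For $y$ outside these finitely many null sets, $F_y(x)$ is injective
for all $x\in O$. There are finitely many choices of $g_0,\dots,g_b$,
and the corresponding sets $O$ cover $M\setminus A$. This proves the
claim. Fix such a $y$.

\smallskip\noindent\emph{Step 3: the complement.}
The orthogonal complements of the images of the maps $F_y(x)$ form a
smooth $G$-subbundle $\xi$ of $M\times R$, of rank
$r=N(|G|-b)>\dim M$. As a vector bundle, $\xi$ is pulled back by $F_y$
from the space of injective linear maps $\bbC^{Nb}\to R$. This space is
homotopy equivalent to $U(Nb+r)/U(r)$, which is $2r$-connected. Thus
$F_y$ is null-homotopic as a map to this space, and $\xi$ has a smooth
orthonormal frame. So $\xi$ is given by a cocycle. For $x\in A$, the
fiber $\xi_x$ is the orthogonal complement of $R^{G_x}$, and therefore
has no nonzero $G_x$-fixed vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primepower}]
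For $k=0$ the action on $M$ is already free. By induction, it suffices
for $k\geq1$ to find an action on some $M\times\bbS^{n_1}$ which
satisfies the hypothesis with $k-1$ in place of $k$. If $G$ acts freely
on $M$, take the trivial action on $\bbS^1$.

Otherwise, for each prime $p$ let $A_p$ be the set of points whose
isotropy subgroup has order divisible by $p$. These sets are closed,
invariant, and pairwise disjoint. Choose pairwise disjoint invariant
open neighborhoods $U_p$ of the nonempty $A_p$. The isotropy subgroups
on $U_p$ are $p$-groups of order at most $p^k$. By
Proposition~\ref{prop:largest}, there is a cocycle on $U_p$ whose
isotropy representation at $x$ has no nonzero $G_x$-fixed vector when
$|G_x|=p^k$. Multiples of this cocycle have the same property, so we
may assume that the degree is the same for all $p$. Now apply
Theorem~\ref{thm:extension} with $A=\bigcup A_p$ and $U=\bigcup U_p$.
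In the resulting action on $M\times\bbS^{n_1}$, the isotropy subgroups
over $A_p$ are $p$-groups of order at most $p^{k-1}$, and those over
$M\setminus A$ are trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:extraspecial}]
We follow \cite{uy}. The center of $G$ is cyclic and contains the
Frattini subgroup $\Phi(G)$. Let $M$ be the unit sphere of the
representation \eqref{eq:sphere}. An isotropy subgroup $H$ meets
$\langle z\rangle$ trivially, hence meets the center trivially, and so
embeds in $G/\Phi(G)$. Therefore $H\times\langle z\rangle$ is an
elementary abelian subgroup of $G$, and $|H|\leq p^{\rk(G)-1}$. Apply
Theorem~\ref{thm:primepower} with $k=\rk(G)-1$.
\end{proof}

\end{document}
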